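\documentclass[aps,amssymb,pra,amsmath]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Beyond multi-site mean-field theory: asymptotically exact Mott boundaries of the Bose-Hubbard dimer chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Mott boundaries of the soft-core Bose-Hubbard dimer chain near the points where two lobes of equal filling meet in the atomic limit. The chain is mapped exactly onto weakly interacting fermions, which are treated by a convergent multi-scale expansion. For small but finite $J/U$, at any integral or half-integral filling, we prove that the boundaries follow a double cone down to a distance of order $Je^{-cU/J}$ from its apex. Any superfluid separating the two lobes is therefore exponentially narrow. We also prove that multi-site mean-field theory (MSMFT) places a superfluid region of width proportional to $J$ between these lobes, however large the cluster. Finally, we give a modified stability criterion which uses the same cluster data as MSMFT and yields the correct cone as $J/U\to0$ for every cluster size.
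\end{abstract}

\maketitle

\section{Introduction}

The Bose-Hubbard (BH) model~\cite{Fisher} is the standard description of the Mott insulator (MI) to superfluid (SF) transition of atoms in optical lattices~\cite{Jaksch}. In a superlattice there are Mott lobes at fractional fillings, and several lobes can share one filling. The simplest example is the dimer chain, whose $A$ and $B$ sites differ in energy by $\Delta$.

Phase diagrams of this kind are often obtained from mean-field theory, applied either to single sites~\cite{Chen} or to clusters~\cite{Buonsante,McIntosh,Luhmann}. McIntosh {\it et al.}~\cite{McIntosh} gave a general formulation of the multi-site mean-field theory (MSMFT) and derived two equivalent criteria for its phase boundaries. For the dimer chain they found that all Mott lobes are separated by SF regions, and that the lobes expand slightly as the cluster length $L$ increases.

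Other methods give partial information about the region between lobes of equal filling. Quantum Monte Carlo~\cite{Rousseau} and density-matrix renormalization-group~\cite{Dhar} calculations find an intermediate SF at unit filling, which in Ref.~\cite{Rousseau} is seen only up to moderate $U/J$. Hard-core bosons are free fermions, and their gap closes at a single point~\cite{Rousseau}. Luttinger-liquid theory~\cite{Giamarchi} suggests that this persists at large finite $U/J$, and the half-filled chain has been studied numerically in Ref.~\cite{Hayward}. We know of no proof for soft-core bosons. Gap-stability theorems~\cite{DeRoeck} need an interaction that is small compared with the gap, whereas the gap of interest here can be far smaller than the induced interaction $J^2/U$. Small gaps have been controlled for fermions with two-body potentials~\cite{Mastropietro}, but the BH chain is not of that form.

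The purpose of this paper is to settle the question up to exponentially small terms. We prove that the width in $\mu$ of the two lobes equals $|\Delta-\Delta^*|$, with a relative error as small as desired, until $|\Delta-\Delta^*|$ is of order $Je^{-cU/J}$. Here $\Delta^*$ is a single critical value common to both lobes. The intervening SF is thus absent to all orders in $J/U$. We then prove that no choice of $L$ allows MSMFT to reproduce this. Our results concern one dimension and strong coupling, and we do not show that the remaining window is exactly a point.

The paper is organized as follows. In Sec.~\ref{formalism} we derive the fermionic representation, integrate it scale by scale, and arrive at the main result, Eq.~(\ref{main}). In Sec.~\ref{msmft} we compare this with MSMFT and modify its stability criterion. An estimate needed for uniformity in $L$ is given in the Appendix.

\section{Formalism: Multi-Scale Theory of the Dimer Chain}
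\label{formalism}

\subsection{Fermionic Form of the Hamiltonian}

We consider a ring of $\ell$ dimers, with $A$ sites at odd $x$ and $B$ sites at even $x$:
\be
\hat{\mathcal K}=\sum_{x=1}^{2\ell}\Big[\frac U2 n_x(n_x-1)+\Big((-1)^x\frac\Delta2-\mu\Big)n_x-J_x(a_x^\dagger a_{x+1}+a_{x+1}^\dagger a_x)\Big].
\ee
The hopping $J_x$ is $J_1$ within a dimer and $J_2$ between dimers, and $J=(J_1+J_2)/2$.

Fix integers $\nu_A,\nu_B\ge0$. In the atomic limit, the lobes with occupations $(\nu_A+1,\nu_B)$ and $(\nu_A,\nu_B+1)$ meet where $\mu+\Delta/2=U\nu_A$ and $\mu-\Delta/2=U\nu_B$. We define
\be
t=J\sqrt{(\nu_A+1)(\nu_B+1)},\qquad \lambda=t/U,
\ee
and measure the displacement from this point by $u=(u_0,u_1,u_2)$, where
\be
u_0=\frac{\mu-U(\nu_A+\nu_B)/2}{t},\qquad u_1=\frac{\Delta-U(\nu_A-\nu_B)}{2t},\qquad u_2=\frac{J_1-J_2}{J}.
\ee
With $s_x=n_x-\nu_x$ and $W_x=s_x(s_x-1)/2$, the operator $\hat{\mathcal K}/t$ is, up to a constant,
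\be
H=\sum_x\Big[\frac{W_x}{\lambda}+\big((-1)^xu_1-u_0\big)s_x-\frac{J_x}{t}(a_x^\dagger a_{x+1}+{\rm h.c.})\Big].
\label{H}
\ee
Both lobes have $N_0=(\nu_A+\nu_B+1)\ell$ particles. Following Ref.~\cite{McIntosh}, we call the region in which the ground state has this particle number the $N_0$-domain. If $E(N)$ is the lowest $N$-particle eigenvalue at $u_0=0$, its boundaries are
\be
u_0^+=\inf_{N>N_0}\frac{E(N)-E(N_0)}{N-N_0},\qquad u_0^-=\sup_{N<N_0}\frac{E(N)-E(N_0)}{N-N_0}.
\label{edges}
\ee
Below, $|u|\le3$, and $C$ denotes constants that depend only on $\nu_A$ and $\nu_B$.

Write $s_x=2q_x+m_x$ with $m_x\in\{0,1\}$. At fixed $\ell$ we may truncate $n_x$ at a value so large that the low-lying spectrum is unaffected. If a value of $q_x$ at either end of its range then occurs with only one value of $m_x$, we add the missing state. It is given no hopping amplitudes and a very large $W_x$, so that it too leaves the low-lying spectrum unchanged. Each site is now the product of a two-level system and a $q$ space. No constant below depends on the truncation.

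We apply a Jordan-Wigner transformation to the two-level systems, so that $m_x=c_x^\dagger c_x$; a related construction appears in Ref.~\cite{Su}. Every hop flips $m_x$ and $m_{x+1}$, and so becomes a fermion bilinear multiplied by an operator on the $q$ spaces. We also reverse the sign of the inter-dimer bonds by a gauge transformation. The bond closing the ring carries a sign that depends on the parity of $N$, and we replace it by the antiperiodic condition $c_{2\ell+1}=-c_1$.

In a given sector this replacement amounts at most to a flux $\pi$. Use the ground state of either ring as a trial state for the other, spread the flux as phases $\pm\pi/2\ell$ on all bonds, and average over the two signs. This shows that $E(N)$ changes by at most $CN/\ell^2$, and hence that $u_0^\pm$ change by at most $C/\ell$. This is negligible for large $\ell$, and we work with the antiperiodic Hamiltonian from now on.

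Let $P_x$ project onto $q_x=0$. Then $W_xP_x=0$ and $W_x\ge1-P_x$. Projected onto $q_x=0$ for all $x$, the Hamiltonian becomes $H_0=c^\dagger h_uc$, with
\be
h_u(k_1)=\begin{pmatrix}-u_0-u_1&-\phi(k_1)\\-\phi(-k_1)&-u_0+u_1\end{pmatrix},\qquad
\phi(k_1)=1+\frac{u_2}2-\Big(1-\frac{u_2}2\Big)e^{-ik_1}.
\ee
The eigenvalues are
\be
-u_0\pm\sqrt{u_1^2+u_2^2+(4-u_2^2)\sin^2(k_1/2)}.
\label{bands}
\ee

\subsection{Propagators and Norms}

We study $Z={\rm Tr}\,T^\beta$, where $T=e^{-\theta H}$, $\beta$ is a large integer and $\theta$ is a small time step to be fixed shortly. In a Grassmann integral on the $\beta\times\ell$ space-time torus, $H_0$ has the inverse propagator
\be
D_u(k)=e^{ik_0}-e^{-\theta h_u(k_1)},
\ee
where $k_0$ and $k_1$ are odd multiples of $\pi/\beta$ and $\pi/\ell$.

Let $f$ be a smooth radial function with $0\le f\le1$, equal to one for $|k|\le1$ and zero for $|k|\ge2$. Put $f_0=1$ and $f_j(k)=f(2^jk)$ for $j\ge1$. The propagator on scale $j$ is $g_j=(f_j-f_{j+1})D_0^{-1}$. We always take $\beta$ and $\ell$ much larger than any $2^j$ that occurs.

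Let $w$ be a real parameter vector with $r=(w_1^2+w_2^2)^{1/2}\le2^{-j}$ and $|w_0|\le r$. By (\ref{bands}), the eigenvalues of $h_w$ have modulus at least $k_1^2/C(r+|k_1|)$. On the support of $f_j$ we thus have $\|D_w^{-1}\|\le C|k_0|^{-3/4}(\theta2^jk_1^2)^{-1/4}$, and summation gives
\be
\frac4{\beta\ell}\sum_kf_j(k)\,\|D_w(k)^{-1}\|\le\gamma^22^{-j},\qquad\gamma^2=C\theta^{-1/4}.
\label{gram}
\ee
A propagator has Gram constant $\gamma'$ if its entries are scalar products of vectors of norm at most $\gamma'$. By polar decomposition of its Fourier transform, one may take $\gamma'^2=(\beta\ell)^{-1}\sum_k\|g(k)\|$. Hence any sum $g_i+\dots+g_{j-1}$ has Gram constant $\gamma2^{-i/2}$. We set $\kappa=12\gamma$.

All potentials $V$ below are translation-invariant, charge-conserving polynomials in the Grassmann fields, with constant terms dropped. For the kernel $V_n$ of degree $n$, let $|V_n|_j$ be the sum of $|V_n|(1+2^{-j}{\rm diam})$ over all arguments but one, maximized over the remaining argument. Here diam is the space-time diameter of the arguments. On scale $j$ only the Fourier modes in the support of $f_j$ matter, and we define
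\be
\|V\|_j=\inf\;4^j\sum_{n\ge2}\big(\kappa2^{-j/2}\big)^n|V_n|_j.
\ee
The infimum is over all kernels that give the same polynomial in these modes.

\subsection{Elimination of the High-Energy States}

We now sum exactly over the $q$ variables. The method, a polymer expansion with Grassmann-valued weights, is modelled on the treatment of interacting dimers in Ref.~\cite{GMT}. In this subsection $u$ may be complex.

Let $X$ be a single site or a connected set of bonds, and let $|X|$ be its number of sites. Restrict $H$ and $H_0$ to $X$, and multiply the hopping on each bond $b$ by a complex number with $|z_b|\le1/\theta$. With $W=\sum_{x\in X}W_x$ and $P=\prod_{x\in X}P_x$, we have $\theta H=\theta W/\lambda+F$, where
\be
{\rm Re}\,F\ge-C(|X|+W),\qquad\|FP\|+\|PF\|\le C|X|,\qquad PFP=\theta H_0P.
\ee
Put $\Gamma=\theta/2\lambda$. For small $\lambda$ we have ${\rm Re}\,\theta H\ge\Gamma W-C|X|$. If $\varphi$ is a unit vector, then $\varphi(\tau)=e^{-\tau\theta H}\varphi$ has norm at most $e^{C|X|}$ for $0\le\tau\le1$. Projecting its equation of motion with $1-P$ gives
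\be
\|(1-P)\varphi(\tau)\|\le e^{C|X|}\big(e^{-\Gamma\tau}+1/\Gamma\big).
\ee
We insert this into $\partial_\tau P\varphi=-\theta H_0P\varphi-PF(1-P)\varphi$ and integrate. Since $\|\theta H_0\|\le C|X|$, the result is
\be
\big\|e^{\theta H_0/2}e^{-\theta H}e^{\theta H_0/2}-P\big\|\le(\lambda/\theta)e^{C|X|}.
\label{zeno}
\ee
Define $R_X$ from the operator inside this norm by taking, for every bond of $X$, its value at $z_b=1$ minus its value at $z_b=0$. By the Schwarz lemma each difference gains a factor $2\theta$, so that
\be
\|R_X\|\le\lambda\theta^{-2}(C\theta)^{|X|}.
\label{RX}
\ee
Inclusion-exclusion over the bonds of the whole ring now gives
\be
e^{\theta H_0/2}\,T\,e^{\theta H_0/2}=\sum_{\{X_i\}}\prod_iR_{X_i}\prod_{x\notin\cup X_i}P_x,
\label{family}
\ee
where the $X_i$ in each family have no sites in common.

Let $R(\bar\psi,\psi)$ be the normal symbol of (\ref{family}), which is still an operator on the $q$ spaces, and let $B=e^{-\theta h_u/2}$. The coherent-state kernel of $T$ is $e^{\bar\psi B^2\psi}R(\bar\psi B,B\psi)$. Therefore
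\be
Z=\int d\bar\psi\,d\psi\;e^{-\bar\psi D_u\psi}\,\Xi,\qquad\Xi={\rm Tr}_q\prod_{\tau}R(\bar\psi_\tau B,B\psi_\tau).
\ee
Expand the time-ordered product using (\ref{family}). Join two factors $R_X$ if they share a site and lie in consecutive time steps, and call the connected groups polymers. Since $P_x$ has rank one in the $q$ space, the trace factorizes over polymers. Thus $\Xi$ is the partition function of a hard-core polymer gas whose weights are even, and hence commuting, Grassmann polynomials.

Measure such a weight, before the substitution $\psi\to B\psi$, by the sum of its absolute coefficients with a factor $2\kappa$ for each field. This norm is submultiplicative. The operator coefficients of the monomials in $R_X$ have total norm at most $5^{|X|}\|R_X\|$, and each site carries at most two fields. For $\lambda\le\theta^2$, a polymer with $n$ space-time points therefore has weight at most
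\be
\lambda\theta^{-2}(C\kappa^2\theta)^n.
\ee
A polymer present in every time step acquires an additional factor, bounded by the dimension of the $q$ spaces. It has $n\ge\beta$, so this factor is below $2^n$ for large $\beta$.

At most $C^n$ polymers with $n$ points contain a given point, and $\kappa^2\theta=C\theta^{3/4}$. We fix $\theta$ so small that the Koteck\'y-Preiss condition~\cite{KP} holds with a spare factor $e^n$ and without using the prefactor $\lambda\theta^{-2}$. We also require the absolute row and column sums of $B$, weighted by $1+|x-y|$, to be at most 2. The cluster series for $\ln\Xi$ then converges. The spare factor pays for the diameter weight, and the factor 2 per field pays for $B$.

From now on $K$ denotes constants that may also depend on $\theta$. We have shown that, up to a nonzero factor,
\be
Z=\int d\bar\psi\,d\psi\;e^{-\bar\psi D_0\psi-V_0},\qquad V_0=d(u)+Y(u),\qquad\|Y(u)\|_0\le K\lambda.
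\label{V0}
\ee
Here $d(u)=\bar\psi(D_u-D_0)\psi$, and $Y=-\ln\Xi$ is analytic in $u$.

\subsection{Integration over Scales}

We use the following bounds of Salmhofer and Wieczerkowski (Sec.~2 and Theorem 1 of Ref.~\cite{SW}). Let a propagator $g$ have Gram constant $\gamma'$ and absolute row and column sums at most $\omega\gamma'^2$. Write $\mathcal N_h(V)=\sum_nh^n|V_n|$ for an even potential, and $\mu_g*$ for Gaussian convolution. Then
\be
\mathcal N_h(\mu_g*V)\le\mathcal N_{h+\gamma'}(V).
\label{SW1}
\ee
If $\mathcal N\equiv\mathcal N_{h+3\gamma'}(V)<1/\omega$, the effective potential is analytic in $V$ and
\be
\mathcal N_h\big(-\ln(\mu_g*e^{-V})-\mu_g*V\big)\le\frac{\omega\mathcal N^2}{1-\omega\mathcal N}.
\label{SW2}
\ee
The proof is a convergent sum over trees, which also expresses the normalization of the integral as an exponential. The bounds remain valid if the weight $1+2^{-j}{\rm diam}$ is included in the kernels and in the sums of $g$. This is because the diameter of each term is at most the sum of the diameters of its vertices and the lengths of its tree lines.

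Integration by parts in $k$ gives $\sum_x\|g_j(x)\|(1+2^{-j}|x|)\le K2^j$, so that $\omega=K4^j$. Also $\kappa/\sqrt2+3\gamma<\kappa$. Let $\Lambda_{ji}$ denote convolution with $g_i+\dots+g_{j-1}$. Provided $\|V_j\|_j$ is small, the integration of scale $j$ gives
\be
V_{j+1}=\Lambda_{j+1,j}V_j+Q_j(V_j),\qquad\|Q_j(V)\|_{j+1}\le K\|V\|_j^2.
\label{flow}
\ee
By Cauchy's estimate, $\|Q_j(V)-Q_j(V')\|_{j+1}\le K(\|V\|_j+\|V'\|_j)\|V-V'\|_j$.

Let $\mathcal LV$ be the local quadratic term whose $2\times2$ matrix is the average of $V_2(k)$ over $k=(\pm\pi/\beta,\pm\pi/\ell)$. We write $|\mathcal LV|$ for the norm of this matrix. For $j\ge i$ we claim that
\be
\|(1-\mathcal L)\Lambda_{ji}V\|_j\le K\|V\|_i,\qquad|\mathcal L\Lambda_{ji}V|\le K2^{-i}\|V\|_i,
\label{linear}
\ee
with $K$ independent of $j-i$. In particular,
\be
\|\Lambda_{ji}V\|_j\le K2^{j-i}\|V\|_i.
\label{crude}
\ee
To see this for $j>i$, apply (\ref{SW1}) to the whole propagator $g_i+\dots+g_{j-1}$. The kernels of $V'=\Lambda_{ji}V$ satisfy
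\be
4^i\sum_n\big(\kappa2^{-(i+1)/2}\big)^n|V'_n|_i\le\|V\|_i.
\ee
Passing to $\|\cdot\|_j$ multiplies the $n$th term by at most $4\cdot2^{(j-i-1)(2-n/2)}$, which is at most 4 for $n\ge4$.

The quadratic kernel satisfies $\sum_y\|V_2'(y)\|\le K2^{-i}\|V\|_i$ and $\sum_y|y|\,\|V_2'(y)\|\le K\|V\|_i$, also when $j=i$. The first of these bounds the local part. For $j\ge1$, let $\zeta$ be the kernel of $f(2^{j-1}k)$, which equals one on the support of $f_j$. After subtraction of the local term $\sum_yV_2'(y)$, the quadratic part is represented by $\sum_y[\zeta(x-y)-\zeta(x)]V_2'(y)$, and
\be
\sum_x(1+2^{-j}|x|)\,|\zeta(x-y)-\zeta(x)|\le K2^{-j}|y|.
\ee
Its norm $\|\cdot\|_j$ is therefore at most $K\|V\|_i$. Finally, $\sum_yV_2'(y)$ differs from $\mathcal LV'$ by at most $K(\beta^{-1}+\ell^{-1})\|V\|_i$. The case $j=0$ is immediate, and (\ref{linear}) follows.

Only the local terms can thus grow under $\Lambda_{ji}$, and symmetry restricts their form. For real $u$ the Hamiltonian is real and symmetric. All kernels are then real, and the action is invariant under $\psi_\tau\leftrightarrow\bar\psi_{-\tau}$ combined with reversal of the order of factors. These properties are preserved by (\ref{flow}). They give $V_2(-k)=V_2(k)^*$ and $V_2(k_0,-k_1)=V_2(k)^T$, so that $\mathcal LV$ is a real symmetric matrix. Every such matrix equals $\theta h_v(0)$ for a unique $v\in\mathbb R^3$, and we identify it with $v$. Then
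\be
\mathcal Ld(u)=u+O(|u|^2+|u|/\ell).
\label{Ld}
\ee

We next find a point $u^*$ at which the flow stays small for $M\sim1/\lambda$ steps. Convolution leaves $d(u)$ unchanged, so (\ref{flow}) is equivalent to
\be
V_j=d(u)+Y_j,\qquad Y_j=\sum_{i=0}^j\Lambda_{ji}S_i,\qquad S_0=Y(u),\quad S_{i+1}=Q_i(V_i).
\label{duhamel}
\ee
Regard $u$ and $S_1,\dots,S_M$ as independent variables, with the symmetries just described, in the compact convex set
\be
|u|\le A_1\lambda,\qquad\|S_i\|_i\le A_2\lambda^2,\qquad M=\lfloor1/(A_2\lambda)\rfloor.
\label{set}
\ee
On this set $\sum_{i=0}^M\|S_i\|_i\le K\lambda$, with $K$ independent of $A_1$ and $A_2$. By (\ref{linear}), $\|(1-\mathcal L)Y_j\|_j\le K\lambda$. The increment
\be
\mathcal LY_{j+1}-\mathcal LY_j=\mathcal L\Lambda_{j+1,j}(1-\mathcal L)Y_j+\mathcal LS_{j+1}
\ee
is then at most $K\lambda2^{-j}$. Hence $|\mathcal LY_M|\le K\lambda$, and
\be
\tilde V_j=(1-\mathcal L)d(u)+Y_j-\mathcal LY_M
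\ee
satisfies $\|\tilde V_j\|_j\le K(A_1+1)\lambda$. Consider the continuous map
\be
u\mapsto u-\mathcal Ld(u)-\mathcal LY_M,\qquad S_{i+1}\mapsto Q_i(\tilde V_i).
\ee
By (\ref{Ld}) and (\ref{flow}) it maps the set (\ref{set}) into itself, if we choose first $A_1$ large, then $A_2$ large, and then $\lambda$ and $1/\ell$ small. The set is finite dimensional, so Brouwer's theorem gives a fixed point. There $\mathcal Ld(u)=-\mathcal LY_M$, and $\tilde V_j$ solves (\ref{duhamel}). We have found a real $u^*$ with
\be
|u^*|\le K\lambda,\qquad\|V_j(u^*)\|_j\le K\lambda\quad(j\le M).
\label{critical}
\ee

Now let $u=u^*+w$ with $|w|\le2$, possibly complex. Put $b_j=2^j|w|$ and $\delta V_j=V_j(u)-V_j(u^*)-d(w)$. By (\ref{duhamel}), $\delta V_j=\sum_{i\le j}\Lambda_{ji}\,\delta S_i$, where $\delta S_0=\delta V_0$ and $\delta S_{i+1}=Q_i(V_i(u))-Q_i(V_i(u^*))$. Analyticity of $d$ and $Y$ gives $\|\delta V_0\|_0\le K\lambda|w|$. If $\|\delta V_i\|_i\le b_i$ for $i<j$, then $\|\delta S_{i+1}\|_{i+1}\le K(\lambda+b_i)b_i$, and (\ref{crude}) gives
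\be
\|\delta V_j\|_j\le Kb_j\big[(j+1)\lambda+b_j\big].
\label{deviation}
\ee
The induction continues for $j\le M$ as long as the bracket is small.

\subsection{Determination of the Phase Boundaries}

Fix $0<\eta\le1/2$ and two small constants $a$ and $c$. Let $w_1$ and $w_2$ be real, put $r=(w_1^2+w_2^2)^{1/2}$, and assume that
\be
e^{-c/\lambda}<r<1,\qquad|{\rm Re}\,w_0|\le(1-\eta)r,\qquad|{\rm Im}\,w_0|\le\pi/\beta\theta.
\label{region}
\ee
We stop the flow at the largest $j$ with $2^jr\le a$, or at $j=0$ if $r>a$. Then $j\le c/(\lambda\ln2)\le M$ and $2^jr>a/2$. By (\ref{critical}) and (\ref{deviation}), or the bound on $\delta V_0$ when $j=0$,
\be
\|V_j-d(w)\|_j\le\epsilon\,2^jr,\qquad\epsilon=K(a+c+\lambda/a).
\ee
We can make $\epsilon$ as small as we wish by choosing $a$, $c$ and then $\lambda$.

All remaining modes are now integrated at once, with $d(w)$ absorbed into the propagator
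\be
g=f_j\big[D_0+f_j(D_w-D_0)\big]^{-1}.
\ee
Where $0<f_j<1$, the bracket differs from $D_0$ by a relative amount $Ka$. Where $f_j=1$ it equals $D_w$, and for large $\beta$ Eq.~(\ref{bands}) gives $\|D_w^{-1}\|\le K_\eta/(r+|k|)$. The bracket is therefore invertible, and its determinant contributes a nonzero factor to $Z$.

By (\ref{gram}), $g$ has Gram constant $\gamma2^{-j/2}$. Its $n$th derivatives, for $n\le4$, are bounded by $K_\eta(r+|k|)^{-1-n}$. Decomposing into dyadic shells down to $|k|\sim r$ then gives $\sum_x\|g(x)\|\le K_\eta/r$. In the unweighted form of (\ref{SW2}) we thus have
\be
\omega\mathcal N\le\frac{K_\eta2^j}{r}\,4^{-j}\,\epsilon\,2^jr=K_\eta\epsilon<\frac12.
\ee
This has two consequences. First, $Z\ne0$ throughout (\ref{region}). Second, the quadratic kernel $\Sigma$ of the final effective potential satisfies $\|\Sigma(k)\|\le K\epsilon r$. Modes with $f_j(k)=1$ occur only in the last integration, so their exact two-point function is
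\be
G(k)=g-g\Sigma g=D_w(k)^{-1}+O(K_\eta\epsilon/r).
\label{G}
\ee
We now let $\beta\to\infty$ at fixed $\ell$, along a sequence on which $u^*$ converges.

The first consequence shows that the Mott domain contains a cone. The function $Z$ is a Laurent polynomial in the fugacity $e^{\beta\theta u_0}$, and (\ref{region}) is an annulus free of zeros. On a circle where the ground state has a unique particle number, that term dominates for large $\beta$ and fixes the winding number of $Z$. The ground-state particle number is therefore constant for $|w_0|<(1-\eta)r$. By continuity it is the same throughout the connected range of $(w_1,w_2)$.

To identify this number, take $u=(0,\frac12,0)$. The last integration applies there directly to (\ref{V0}), with $j=0$ and $w=u$, and it does so for all smaller $\lambda$ at the same $\ell$. No level crossing occurs as $\lambda\to0$, and the particle number is that of the filled lower band, namely $N_0$.

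The second consequence shows that the domain is not appreciably larger than this cone. Put $w_0=0$ and $k=(\pi/\beta,\pi/\ell)$. For a unit spinor $v$, the Lehmann representation becomes
\be
\lim_{\beta\to\infty}v^\dagger G(k)v=\int\frac{d\varrho(E)}{1-e^{-\theta E}}.
\label{lehmann}
\ee
Here $\varrho$ is a positive measure of total mass one, by the anticommutation relations. It is supported on the energies for adding a particle and on the negatives of the energies for removing one. If $E_+$ is the smallest addition energy, (\ref{lehmann}) is at most $(1-e^{-\theta E_+})^{-1}$. Choose $v$ with $h_w(0)v=rv$. For large $\ell$, Eq.~(\ref{G}) shows that (\ref{lehmann}) is at least $(1-K_\eta\epsilon)(1-e^{-\theta r})^{-1}$. Hence $E_+\le(1+\eta)r$ for small $\epsilon$. The eigenvector with eigenvalue $-r$ gives the same bound on the smallest removal energy.

Carrying out the argument with $\eta/2$ absorbs the shift $C/\ell$ due to the boundary condition. We have thus proved the following result.

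{\it For any $\nu_A,\nu_B\ge0$ and $0<\eta\le1/2$ there are positive constants $K$, $c$ and $\lambda_0$ with this property. If $\lambda<\lambda_0$, every sufficiently long ring has a point $u^*$, with $|u^*|\le K\lambda$, such that the boundaries of its $N_0$-domain satisfy}
\be
\big|u_0^\pm-(u_0^*\pm r)\big|\le\eta r,\qquad r=\sqrt{(u_1-u_1^*)^2+(u_2-u_2^*)^2},
\label{main}
\ee
{\it whenever $e^{-c/\lambda}<r<1$.}

For the infinite chain, take a sequence of rings on which $u^*$ converges. The grand potential per site is then linear in $\mu$ for $|u_0-u_0^*|<(1-\eta)r$. The chain is therefore incompressible there, with filling $(\nu_A+\nu_B+1)/2$.

\subsection{Consequences and an Example}

Reflection about a site shows that $u_0^\pm$ are even in $u_2$. This forces $|u_2^*|\le4e^{-c/\lambda}$. Otherwise, move from $(u_1^*,u_2^*)$ a distance $2e^{-c/\lambda}$ away from the line $u_2=0$. The mirror image of the resulting point has more than five times its value of $r$ but the same boundaries, contrary to (\ref{main}).

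Consider now the chain with $J_1=J_2$ studied in Ref.~\cite{McIntosh}. After a reduction of $c$ and $\lambda_0$, Eq.~(\ref{main}) reads
\be
\Big|\mu^\pm-\mu^*\mp\tfrac12|\Delta-\Delta^*|\Big|\le\tfrac12\eta\,|\Delta-\Delta^*|\qquad{\rm for}\quad te^{-cU/t}<|\Delta-\Delta^*|<t.
\label{physical}
\ee
At the common filling of the two lobes, the chain is thus insulating on both sides of an exponentially small interval of $\Delta$.

If $\nu_A=\nu_B=\nu$, reflection about a bond shows in the same way that $u_1^*$ is exponentially small. At $\Delta=0$ we then obtain the loophole domains of Ref.~\cite{Buonsante}. They have width $2(\nu+1)|J_1-J_2|$, to relative accuracy $\eta$, down to exponentially small dimerization.

The proof locates the apex only to within $O(J^2/U)$. Ordinary perturbation theory gives an estimate of the shift, which is not used elsewhere. Take $J_1=J_2$ and work in the original gauge. Let $\nu_x'$ be the value of $\nu$ on the neighbours of $x$, and put $p_x=c_{x-1}-c_{x+1}$. Virtual transitions to $s_x=2$ and $s_x=-1$ give
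\begin{align}
\hat{\mathcal K}^{(2)}=-\frac{J^2}U\sum_x\Big\{&(\nu_x'+1)\big[(\nu_x+2)m_xp_x^\dagger p_x+\nu_x(1-m_x)(2-p_x^\dagger p_x)\big]\nonumber\\
&+\tfrac12(\nu_x+2)\nu_x'\,m_x(2-m_{x-1}-m_{x+1})\Big\}.
\end{align}
For $\nu_A=\nu_B=0$ this is the Hamiltonian of Ref.~\cite{Cazalilla}. In the half-filled Fermi sea, $\langle m_x\rangle=1/2$, $\langle p_x^\dagger p_x\rangle=1$ and $\langle c_x^\dagger p_x\rangle=0$. The Hartree-Fock shift at the Fermi points is then $-3(\nu_A+\nu_B+2)J^2/U$ on both sublattices. For the lobes $(1,1)$ and $(2,0)$, this gives $\mu^*\simeq U/2-9J^2/U$ and $\Delta^*\simeq U$.

\section{Application to Multi-Site Mean-Field Theory}
\label{msmft}

\subsection{The Superfluid Region Predicted by MSMFT}

Take $J_1=J_2$ and an open cluster of even length $L$, beginning with an $A$ site. Let $|0\rangle$ be its ground state, and let $|n\rangle$ be its other eigenstates, with excitation energies $\omega_n$. Define
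\be
\chi^+_{xy}=\sum_n\frac{\langle0|a_x|n\rangle\langle n|a_y^\dagger|0\rangle}{\omega_n},\qquad
\chi^-_{xy}=\sum_n\frac{\langle0|a_y^\dagger|n\rangle\langle n|a_x|0\rangle}{\omega_n},
\ee
and $\chi=\chi^++\chi^-$. The largest eigenvalue of the stability matrix of Ref.~\cite{McIntosh} is
\be
\sigma=J\big(\chi_{1L}+\sqrt{\chi_{11}\chi_{LL}}\big),
\label{sigma}
\ee
and MSMFT predicts a SF when $\sigma>1$. At a level crossing of the cluster, $\sigma$ is infinite. The off-diagonal elements of the Hamiltonian are nonpositive in the occupation basis, so $\chi_{1L}\ge0$.

We first evaluate (\ref{sigma}) for $\lambda\to0$, allowing $L$ to be finite or infinite. The Jordan-Wigner string drops out at the ends of the cluster, and
\be
\frac{t\chi_{11}}{\nu_A+1}=\langle1|\,|h|^{-1}|1\rangle,\qquad\frac{t\chi_{LL}}{\nu_B+1}=\langle L|\,|h|^{-1}|L\rangle,
\label{free}
\ee
where $h$ is the single-particle matrix of the open cluster.

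Let $d\varpi(y)$ be the spectral measure, at either end, of the square of the hopping part of $h$. The hopping anticommutes with the staggered potential. With $E=(y+u_1^2)^{1/2}$ and $e_\pm=1/|E\mp u_0|$, the two quantities in (\ref{free}) are therefore the integrals over $\varpi$ of
\be
\frac{e_++e_-}2\mp\frac{u_1}E\,\frac{e_+-e_-}2.
\ee
Since $|u_1|\le E$, the product of the two integrands is at least $e_+e_-$. Now restrict the parameters to the box
\be
|u_0|\le\tfrac12,\qquad|u_1|\le\tfrac25.
\label{box}
\ee
With $\Phi(y)=(y+4/25)^{-1/2}$, the Cauchy-Schwarz inequality gives
\be
J\sqrt{\chi_{11}\chi_{LL}}\ge\int\frac{d\varpi(y)}{|y+u_1^2-u_0^2|^{1/2}}\ge\int\min\{2,\Phi(y)\}\,d\varpi(y).
\ee

For $L\ge4$, the measure $\varpi$ is supported in $[0,4]$ and has first and second moments 1 and 2. The measure with weights $9/10$ at $y=2/3$ and $1/10$ at $y=4$ has the same moments. Consider the quadratic polynomial that is tangent to $\Phi$ at $2/3$ and equals it at 4. It lies below $\Phi$ on $[0,4]$ because $\Phi'''<0$. It also lies below 2, being convex with end values 1.61 and 0.49. Integrating this polynomial gives
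\be
\sigma\ge\tfrac9{10}\Phi(\tfrac23)+\tfrac1{10}\Phi(4)>1.03.
\label{bound}
\ee
For $L=2$ the measure is concentrated at $y=1$, so the square-root term in (\ref{sigma}) exceeds 0.92. Direct evaluation gives $J\chi_{12}=(1+u_1^2-u_0^2)^{-1}>0.86$, and (\ref{bound}) holds again.

In the Appendix we show that (\ref{free}) gives asymptotic lower bounds for the soft-core cluster however $L$ varies as $\lambda\to0$. This proves the following.

{\it There is a $\lambda_1>0$, independent of $L$, such that for $\lambda<\lambda_1$ and every even $L$, MSMFT predicts a superfluid throughout the box (\ref{box}).}

The box has width $8t/5$ in $\Delta$. By (\ref{physical}), the true lobes extend into it from both sides until they are exponentially close to each other.

\subsection{A Modified Stability Criterion}

The discrepancy can be removed, to leading order in $J/U$, without any further cluster calculation. We apply cluster perturbation theory~\cite{Gros,Senechal} to the Jordan-Wigner fermions.

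For $\lambda\to0$, the diagonal elements of $h^{-1}$ at the two ends are obtained from (\ref{free}) by replacing $\chi_{xx}$ with $\chi_{xx}^+-\chi_{xx}^-$. In the element connecting the two ends, the string equals the total parity. This reverses the relative sign of the particle and hole terms once more, so that $(h^{-1})_{1L}=\pm J\chi_{1L}$.

Coupling the clusters with Bloch phase $k$ adds the rank-two matrix $-(e^{ik}|1\rangle\langle L|+{\rm h.c.})$ to $h$. The sum is singular exactly when
\be
1-2(h^{-1})_{1L}\cos k+(h^{-1})_{1L}^2-(h^{-1})_{11}(h^{-1})_{LL}=0.
\ee
The chemical potential lies in a gap if this has no real solution $k$, that is, if
\be
\Big|1+J^2\chi_{1L}^2-J^2(\chi_{11}^+-\chi_{11}^-)(\chi_{LL}^+-\chi_{LL}^-)\Big|>2J\chi_{1L}.
\label{new}
\ee
In the limit $\lambda\to0$, this criterion gives the bands (\ref{bands}), and hence the cone $|u_0|<|u_1|$, for every $L$. For example, with $L=2$ and $u_0=0$ it reduces to $u_1\ne0$, whereas $\sigma<1$ requires $|u_1|>1.27$. At finite $\lambda$, Eq.~(\ref{new}) is an approximation.

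\section{Conclusions}

We have determined the phase boundaries of the soft-core dimer chain at strong coupling near every point where two lobes of equal filling meet in the atomic limit. The boundaries follow the double cone (\ref{main}), and any superfluid between the lobes is confined to a window of width $O(Je^{-cU/J})$. The result allows unequal hopping amplitudes and includes the loophole domains of the bond-alternating chain.

The corresponding superfluid regions of MSMFT have a width proportional to $J$ for all cluster sizes. At strong coupling they are therefore, apart from this window, a product of the decoupling. The criterion (\ref{new}) corrects them at leading order using the same matrix elements.

We expect the remaining window to be a single point. Our expansion stops after about $U/J$ scales because it only bounds the drift of the marginal couplings. Continuing it to all scales would require a renormalization of the fields, together with the cancellations proved for Luttinger liquids in Ref.~\cite{BM}. We have not carried this out.

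\section*{APPENDIX}

Here $H$ is the Hamiltonian (\ref{H}) of the open cluster, shifted so that its ground-state energy is zero. All constants are independent of $L$.

We first show that
\be
W_x\le C\lambda(H+1).
\label{local}
\ee
Consider a ground state of $H'=H-W_x/2\lambda$. Replacing the state of a site $y$ by $|\nu_y\rangle$ sets the expectation of every term involving $y$ to zero, and it cannot lower the energy. Hence
\be
\langle W_y\rangle/2\lambda\le C\big(1+\langle W_{y-1}+W_y+W_{y+1}\rangle\big).
\ee
Choosing the site with the largest $\langle W_y\rangle$ gives $\langle W_y\rangle\le C\lambda$ for all $y$. Since $H\ge0$, the ground-state energy of $H'$ is at least $-C$, which is (\ref{local}).

Let $|0\rangle$ be real and have $N$ particles. Let $\mathsf H$ act as $H$ in the sector $N+1$ and as $-H$ in the sector $N-1$. For a real operator $O$ that adds a particle, put $v(O)=(O+O^\dagger)|0\rangle$. Then $\mathsf Hv(O)=v([H,O])$, and
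\be
t\chi_{11}=\langle v(a_1^\dagger),|\mathsf H|^{-1}v(a_1^\dagger)\rangle.
\ee
The vectors $v_x=v(P_xc_x^\dagger)$ satisfy $\langle v_1,v_x\rangle=\delta_{1x}\langle P_1\rangle$, with $\langle P_1\rangle=1-O(\lambda)$. Since $P_xc_x^\dagger$ commutes with $W_x$,
\be
\mathsf Hv_x=\sum_yh_{yx}v_y+v(O_x),
\label{eom}
\ee
where $O_x$ involves only the three sites around $x$ and does not contain $1/\lambda$. With $P$ and $W$ referring to these sites, $PO_xP=0$ and $\|(1+W)^{-1/2}O_x(1+W)^{-1/2}\|\le C$. It follows from (\ref{local}) that, for any vector $\varphi$,
\be
|\langle\varphi,v(O_x)\rangle|\le C\sqrt\lambda\,(\|\varphi\|+\|\mathsf H\varphi\|).
\label{small}
\ee
The same estimate holds with $a_1^\dagger-\sqrt{\nu_A+1}\,P_1c_1^\dagger$ in place of $O_x$.

For $|{\rm Im}\,z|>10$, the vector $(h-z)^{-1}|1\rangle$ has absolutely summable components, uniformly in $L$. Multiply (\ref{eom}) by these components, sum over $x$, and take the scalar product with $(\mathsf H-\bar z)^{-1}v_1$. Using (\ref{small}), we obtain for each such $z$
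\be
\frac{\langle v(a_1^\dagger),(\mathsf H-z)^{-1}v(a_1^\dagger)\rangle}{\nu_A+1}=\langle1|(h-z)^{-1}|1\rangle+O(\sqrt\lambda).
\label{resolvent}
\ee
The site $L$ is treated in the same way, starting the string from the other end.

Suppose now that $\sigma\le1$ along a sequence of clusters with $\lambda\to0$ and parameters in (\ref{box}). Pass to a subsequence on which $u$ converges and $L$ is either constant or tends to infinity. If $L=2$, ordinary perturbation theory gives convergence to the free values, contradicting (\ref{bound}). If $L\ge4$, Eq.~(\ref{resolvent}) shows that the spectral measures at the two ends converge to those of the finite or semi-infinite free chain when tested against continuous functions of compact support. The function $1/|E|$ is an increasing limit of such functions. The lower limits of the left-hand sides of (\ref{free}) are therefore at least the right-hand sides, which again contradicts (\ref{bound}).

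\end{document}
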